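# Effective equidistribution of random walks on some homogeneous spaces, without projection theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be locally isomorphic to $\mathrm{SO}(2,1)$ or $\mathrm{SO}(3,1)$ and let $\Lambda$ be a lattice. Bénard and He proved that a Zariski-dense random walk on $G/\Lambda$ converges in law to the Haar measure unless it starts on a finite orbit, and that the rate is exponential under arithmetic assumptions. Their proof rests on Bourgain's discretized projection theorem. We give a short proof of the same results that uses no projection theorem and no sum-product estimate. The dimension bootstrap is replaced by a count of the Shannon entropy produced in a bounded number of steps. The arithmetic part is reduced to linear algebra and Furstenberg's lemma.

## 1. Introduction

Ratner's theorems describe how unipotent orbits distribute in homogeneous spaces of finite volume. Benoist and Quint [BQ11, BQ13] proved analogous results for random walks. Their equidistribution theorems hold in Cesàro average and give no rate.

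Rates were first obtained on the torus, by Bourgain, Furman, Lindenstrauss and Mozes [BFLM11]. Bénard and He then treated quotients of $\mathrm{SO}(2,1)$ and $\mathrm{SO}(3,1)$ [BH24], and later of all noncompact simple groups [BH25]. Bénard and Zhang [BZ26] carried the method over to nonlinear perturbations. All these works raise the dimension of the law of the walk by means of Bourgain's projection theorem [Bou10], a consequence of his discretized sum-product theorem. In [BH24], its extensions by He [He20] and Shmerkin [Shm23] are first upgraded to a multislicing theorem.

We reprove the three main theorems of [BH24] without any of these tools.

### 1.1. Statement of the main results

Throughout, $G$ is a connected real linear group with Lie algebra $\mathfrak{so}(2,1)$ or $\mathfrak{so}(3,1)$, and $\Lambda$ is a lattice in $G$. The space $X=G/\Lambda$ carries the quotient of a right-invariant Riemannian metric, the Haar probability measure $m_X$, and the base point $o=\Lambda/\Lambda$.

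We fix a probability measure $\mu$ on $G$ with a finite exponential moment. Its support generates a group $\Gamma$, and we assume that $\operatorname{Ad}\Gamma$ is Zariski dense in the real group $\operatorname{Ad}G$. Convolution powers are written $\mu^n$.

**Equidistribution in law.**

**Theorem 1.1** (Bénard–He). *If $\Gamma x$ is infinite, then $\mu^n*\delta_x$ converges weakly to $m_X$.*

**Effective equidistribution.** Let $\|f\|_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant of $f$.

**Theorem 1.2** (Bénard–He). *For every $\kappa>0$ there is $\varepsilon>0$ with the following property. Let $0<\delta\le\varepsilon$, and let $\nu$ be a probability measure on $X$ with $\nu(B_\rho(x))\le\rho^\kappa$ for all $x\in X$ and $\rho\in[\delta,\delta^\varepsilon]$. If $n\ge|\log\delta|$ and $\|f\|_{\rm Lip}\le1$, then*
$$|\mu^n*\nu(f)-m_X(f)|\le\delta^\varepsilon+2\nu\{\operatorname{inj}\le\delta^\varepsilon\}.$$

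**Effective equidistribution under arithmetic assumptions.** Call $\mu$ *algebraic* if $\operatorname{Ad}\Gamma$ and $\operatorname{Ad}\Lambda$ have algebraic entries in a common basis. Let $W_R$ be the set of points whose $\Gamma$-orbit has at most $R$ elements. Terms involving the distance to an empty set are omitted.

**Theorem 1.3** (Bénard–He). *Suppose that $\Lambda$ is arithmetic and that $\mu$ is algebraic and finitely supported. There is $A>0$ such that, for all $x\in X$, $R\ge2$ and bounded Lipschitz $f$,*
$$|\mu^n*\delta_x(f)-m_X(f)|\le R^{-1}\|f\|_{\rm Lip}$$
*whenever $n\ge A\log R+A\max\{|\log\operatorname{dist}(x,W_{R^A})|,\ \operatorname{dist}(x,o)\}$.*

*Remark.* We do not compute $\varepsilon$ or $A$, and we do not treat the other simple groups covered by [BH25].

### 1.2. Ideas of the proof

**Three phases.** As in [BH24], the walk acquires positive dimension, then nearly full dimension, and then equidistributes. The main change is in the second phase.

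**Entropy production.** At scales $2^{-t}$ with $t$ of order $N$, the entropy of the walk is $O(N)$ and essentially cannot decrease. Run the walk for $CN$ steps, with $C$ large. A typical block of $s$ steps then produces only a small multiple of $s$ bits. We keep $s$ fixed as $N\to\infty$, so a block acts linearly at the relevant scales.

The production is bounded below by two nonnegative terms (Lemma 4.2). One measures how far the entropy of a random projection exceeds a third of the total. If it is small, a definite part of the measure has full dimension in a window of scales (Proposition 2.1). The other is the information that the new position carries about the last group element. If it is small too, the spectral gap forces that part to be spread over all of $X$ (Lemma 4.3).

**The rate.** We apply this argument to the walk conditioned on an event that contradicts equidistribution. Conditioning on an event of probability $2^{-\eta N}$ costs $\eta N$ bits in total, so a typical block does not notice it. Each block thus needs to gain only a constant number of bits, and this is why no sum-product estimate is required.

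**Sources.** The following ideas are borrowed.

- From [BH24] come the three phases, the splitting of a three-scale box into two projections, Lemmas 3.1 and 3.3, the outline of Proposition 3.4, and the endgame. We prove everything we use from there.
- That small entropy production means almost invariance goes back to Kaimanovich–Vershik [KV83] and Ledrappier [Led86].
- Obtaining invariance by comparing product structures is in the spirit of the exponential drift [BQ11] and the high entropy method [EK03].
- The use of entropy across scales, and the contrast between saturated and porous measures, follow Hochman [Hoc14].
- The change of measure is that of Donsker and Varadhan [DV75].
- Lemma 3.2 is a standard type of argument; see [Bek16, §5.4], and [BB25] for uniform versions. Testing subgroups against finitely many representations over local fields is an idea from [SGV12, BS16].

### 1.3. Organization of the paper

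Section 2 proves the Euclidean statement that replaces multislicing. Section 3 gives positive dimension. Section 4 proves Theorem 1.2, and Section 5 deduces Theorems 1.1 and 1.3.

### 1.4. Conventions and notations

Write $\mathfrak g=\mathfrak{sl}_2(\mathbb K)$ with $\mathbb K=\mathbb R$ or $\mathbb C$, and put $k=\dim_{\mathbb R}\mathbb K$ and $d=3k$. We set $\lg=\log_2$, $\|g\|=\|\operatorname{Ad}g\|$ and $Pf(x)=\int f(gx)\,d\mu(g)$. Each $g$ is $O(\|g\|)$-bi-Lipschitz on $X$. Implied constants depend only on $X$ and $\mu$ unless we say otherwise.

Identify $\mathfrak g$ with the binary quadratic forms over $\mathbb K$, with a Euclidean norm invariant under the standard maximal compact subgroup. Represent $z\in\mathbb P^1(\mathbb K)$ by a unit vector and put $\ell_z(v)=v(z)$. Let $\pi_z$ be the orthogonal projection whose kernel is spanned by the square of a linear form vanishing at $z$. For three distinct points $z$, the forms $\ell_z$ are linearly independent, and so are the lines $\ker\pi_z$.

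Put $\tau(g)=\lg\|g\|$. The Cartan decomposition gives a point $z(g)$ such that
$$|\operatorname{Ad}(g)v|\asymp2^{\tau(g)}|\ell_{z(g)}v|+|\pi_{z(g)}v|+2^{-\tau(g)}|v|.\tag{1.1}$$

Apart from textbook facts on entropy, heights and arithmetic lattices, we use four classical results.

**(F1)** *Random matrix products* [BQ16]. There is $\lambda>0$ with $\int|\tau(g)-\lambda s|\,d\mu^s(g)=o(s)$. The law $\sigma_s$ of $z(g)$ under $\mu^s$ converges weakly to an atomless measure $\sigma$, whose support is Zariski dense in the real variety $\mathbb P^1(\mathbb K)$.

**(F2)** *Recurrence* [EM04]. There are $a\in(0,1]$ and $b,c>0$ such that $\int\|g\|^{3a}d\mu<\infty$, $\ \sup_{|v|=1}\int|\operatorname{Ad}(g)v|^{-a}d\mu^n\to0$, and
$$\int\operatorname{inj}(gx)^{-a}\,d\mu^n(g)\ll1+e^{-cn}\operatorname{inj}(x)^{-b}.$$
Here we use the shape of the cusps: the height function of [EM04] lies between two negative powers of $\operatorname{inj}$, and $1+|\log\operatorname{inj}(x)|\asymp1+\operatorname{dist}(x,o)$.

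**(F3)** *Spectral gap* [Bek98, Lemma 3], [Sha00, Theorem C]. On the functions of mean zero in $L^2(m_X)$, we have $\|P^n\|\ll e^{-cn}$.

**(F4)** *Furstenberg's lemma* [Zim84, §3.2]. Over a local field of characteristic zero, an unbounded strongly irreducible subgroup of $\mathrm{SL}(V)$ fixes no probability measure on $\mathbb P(V)$.

We decrease $c$ when convenient.

## 2. Projections without excess entropy

For $y$ in $\mathfrak g\cong\mathbb R^d$ or in $\mathbb K\cong\mathbb R^k$, let $[y]_j$ be the dyadic cube of side $2^{-j}$ containing $y$. For a discrete random variable $U$, the information function is $\iota(U|W)=-\lg\mathbf P(U|W)$, and its mean is the entropy $H(U|W)$. Mutual information is denoted by $I$.

Call $(z_0,\dots,z_4)$ *generic* if the five points are distinct and, when $\mathbb K=\mathbb C$, the points $z_0,\dots,z_3$ do not lie on a circle. The goal of this section is the following statement.

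**Proposition 2.1.** *Fix a compact set $\mathcal Z$ of generic quintuples, a bounded set $\Omega\subset\mathfrak g$ and $\alpha\in(0,1]$. There is $A>0$ such that, for every integer $R\ge1$, the following holds for some $\theta>0$ and all large $r$.*

*Let $Y$ be a random vector in $\Omega$, let $W$ be a discrete random variable, and let $(z_i)\in\mathcal Z$. Suppose that*
$$H([Y]_r|W)\ge\alpha r,\qquad H([\ell_{z_i}Y]_r|W)\le\tfrac13H([Y]_r|W)+\theta r\quad(0\le i\le4).$$
*Then there is an integer $j\in[R,r]$ such that*
$$\mathbf P\big\{\iota([Y]_j\mid[Y]_{j-R},W)\ge dR-A\big\}\ge\alpha/100.$$

It matters that neither $A$ nor the probability depends on $R$.

### 2.1. Preliminaries

We use freely the chain rule and the inequalities of Gibbs, Han and Pinsker [CT06], together with three elementary remarks.

**(E1)** Let $U$ have law $p$ and let $q$ be a sub-probability. Then $\mathbf E(\lg\frac qp(U))_+\le1$, because $\lg x\le x$. Hence $\mathbf E(\lg\frac pq(U))_+\le\mathbf E\lg\frac pq(U)+1$.

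**(E2)** If $U$ and $U'$ determine each other up to $O(1)$ choices, then $\mathbf E|\iota(U)-\iota(U')|\ll1$. Indeed, the difference is $\iota(U|U')-\iota(U'|U)$.

**(E3)** Suppose that $(U,W)=(U',W')$ outside an event of probability $p$, and that $U,U'$ take at most $2^R$ values. Then $|H(U|W)-H(U'|W')|\le1+pR$. Similarly, if $U,U'$ are bounded and $\mathbb K$-valued, and $|U-U'|\le2^{-j}$ outside an event of probability $p$, then
$$\big|H([U]_j|[U]_{j-R})-H([U']_j|[U']_{j-R})\big|\ll1+pR.$$
Both bounds follow by conditioning on the indicator of the event.

### 2.2. Proof of Proposition 2.1

Constants may depend on $\mathcal Z$ and $\Omega$, but not on $R$. Write $\ell_i=\ell_{z_i}$ and $Y_i^j=[\ell_iY]_j$. All entropies and information functions are conditional on $W$. Take $R_0$ large in terms of $\alpha$, and put $R'=4R+R_0$.

*Step 1: choice of the scale.* For a set $J$ of three indices, put
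$$T_J(j)=\sum_{i\in J}H(Y_i^j)-H\big((Y_i^j)_{i\in J}\big).$$
This is a sum of two mutual informations, so it is nonnegative and nondecreasing in $j$. The variables $(Y_i^j)_{i\in J}$ and $[Y]_j$ determine each other up to $O(1)$ choices. For $\theta$ small and $r$ large, the hypotheses therefore give
$$T_J(r)\le4\theta r,\qquad H(Y_0^r)\ge\alpha r/4.$$

Let $j$ range over $[R,r-R']$. By telescoping, $H(Y_0^{j+R_0}|Y_0^j)$ has average at least $\alpha R_0/5$. It is at most $2R_0$, so a proportion at least $\alpha/20$ of the integers $j$ satisfy
$$H(Y_0^{j+R_0}|Y_0^j)\ge\alpha R_0/10.\tag{2.1}$$
Since $I(Y_0^r;Y_i^r,Y_4^r)\le T_{\{0,i,4\}}(r)$, telescoping also shows that the left side of (2.2) below has average $O(\theta R')$. If $\theta$ is small in terms of $\alpha$ and $R$, we can thus fix $j$ satisfying (2.1) and
$$T_{\{1,2,3\}}(j)-T_{\{1,2,3\}}(j-R)+\sum_{i=1}^3I\big(Y_0^{j+R'};Y_i^r,Y_4^r\,\big|\,Y_0^j\big)\le4^{-R'}.\tag{2.2}$$

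*Step 2: two points in one slab.* Let $Y'$ be a conditionally independent copy of $Y$ given $(W,Y_0^j)$. Let $v,v'$ be the centres of $[\ell_0Y]_{j+R'}$ and $[\ell_0Y']_{j+R'}$. Put $w=v'-v$, so that $|w|\ll2^{-j}$.

Conditioning on $v'$ does not change the entropy in (2.1). When $|w|\le2^{-j-R_0}$, it leaves $O(1)$ choices for $Y_0^{j+R_0}$. Hence $\alpha R_0/10\le O(1)+2R_0\mathbf P\{|w|>2^{-j-R_0}\}$, and so
$$\mathbf P\{|w|>2^{-j-R_0}\}\ge\alpha/40.\tag{2.3}$$

*Step 3: almost invariance.* Let $\xi_v$ be the law of $Y$ given $(W,v)$. It is also the law of $Y$ given $(W,v,v')$. We compare laws with the convex, translation-invariant metric
$$\varrho(\xi,\xi')=\inf\mathbf E\min(1,2^j|U-U'|),$$
where the infimum is over couplings of $U\sim\xi$ and $U'\sim\xi'$.

For $i=1,2,3$, define $e_i\in\mathfrak g$ by $\ell_0e_i=1$ and $\ell_ie_i=\ell_4e_i=0$. Then $Y-(\ell_0Y)e_i$ is a linear function of $(\ell_iY,\ell_4Y)$. By (2.2) and Pinsker's inequality, the laws of $(Y_i^r,Y_4^r)$ under $\xi_v$ and $\xi_{v'}$ are at expected total variation distance $O(2^{-R'})$. Since $r\ge j+R'$, it follows that
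$$\mathbf E\,\varrho(\xi_v+we_i,\ \xi_{v'})\ll2^{-R'}\qquad(i=1,2,3).$$
So three different translations carry $\xi_v$ close to the same measure. Put $u_2=e_1-e_2$ and $u_3=e_1-e_3$. By (2.3) and Markov's inequality, there is an event $E$, determined by $(W,v,v')$ and of probability at least $\alpha/50$, on which
$$|w|>2^{-j-R_0},\qquad\varrho(\xi_v+wu_i,\ \xi_v)\le2^{-R'/2}\quad(i=2,3).\tag{2.4}$$

*Step 4: three projections have full entropy.* Use an affine coordinate $T$ in which $z_0=\infty$. Up to a common scalar, $e_i=(T-z_i)(T-z_4)$, and hence $u_i=(z_i-z_1)(T-z_4)$. For $i=1,2,3$ we therefore have $\ell_iu_2\ne0$. When $\mathbb K=\mathbb C$, the ratio $\ell_iu_3/\ell_iu_2=(z_3-z_1)/(z_2-z_1)$ is not real.

Fix a value of $(W,v,v')$ in $E$. Let $U\sim\xi_v$, and let $Z$ be independent of $U$ and uniform among the $2^{kR}$ vectors $w(m_2u_2+m_3u_3)$ with integers $0\le m_i<2^R$. If $\mathbb K=\mathbb R$, take $m_3=0$. By (2.4), the laws of $U$ and $U+Z$ are at $\varrho$-distance at most $2^{1-R}$.

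For $i=1,2,3$, the $2^{kR}$ values of $\ell_iZ$ are $\gg_\alpha2^{-j}$ apart and have modulus $O(2^{R-j})$. Conditioning on $U$ gives
$$H\big([\ell_i(U+Z)]_j\,\big|\,[\ell_i(U+Z)]_{j-R}\big)\ge kR-O_\alpha(1).$$
By (E3), the same bound holds with $U$ in place of $U+Z$. Put $\Delta_i=\iota(Y_i^j|Y_i^{j-R})$. Gibbs' inequality, applied for each value of $(W,v,v')$ in $E$, yields
$$\mathbf E\big[(\Delta_1+\Delta_2+\Delta_3)1_E\big]\ge\mathbf P(E)\,dR-O_\alpha(1).$$

*Step 5: conclusion.* Put $\Delta=\iota([Y]_j|[Y]_{j-R})$ and $\Delta'=\iota\big((Y_i^j)_{i=1}^3\,\big|\,(Y_i^{j-R})_{i=1}^3\big)$. The variable $\sum\Delta_i-\Delta'$ is a logarithmic likelihood ratio with mean $T_{\{1,2,3\}}(j)-T_{\{1,2,3\}}(j-R)\le1$. By (E1), its positive part has mean at most $2$. By (E2), $\mathbf E|\Delta-\Delta'|\ll1$. Hence
$$\mathbf E[\Delta1_E]\ge\mathbf P(E)\,dR-O_\alpha(1).$$
Also $\mathbf E(\Delta-dR)_+\le1$, by (E1) with $q$ uniform on the $2^{dR}$ subcubes. So $\mathbf E[(dR-\Delta)_+1_E]\ll_\alpha1$, and Markov's inequality finishes the proof. ∎

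## 3. Positive dimension

We show that the walk acquires and keeps a positive dimension. Only Lemma 3.1 is needed in Section 4.

### 3.1. Drift away from the diagonal

**Lemma 3.1.** *For $x\ne x'$, $n\ge0$ and $\rho>0$,*
$$\mu^n\{g:\operatorname{dist}(gx,gx')\le2\rho\}\ll\rho^a\Big(1+e^{-cn}\big(\operatorname{dist}(x,x')^{-a}+\operatorname{inj}(x)^{-b}\big)\Big).$$

*Proof.* Put $\omega=\operatorname{dist}^{-a}$. If $\operatorname{dist}(x,x')$ is below a small multiple of $\operatorname{inj}(x)/\|g\|^2$, write $x'=\exp(v)x$ with $|v|\asymp\operatorname{dist}(x,x')$. Then $\operatorname{dist}(gx,gx')\asymp|\operatorname{Ad}(g)v|$. Otherwise $\operatorname{dist}(gx,gx')\gg\operatorname{inj}(x)/\|g\|^3$.

By (F2), there is therefore $n_0$ such that
$$\int\omega(gx,gx')\,d\mu^{n_0}(g)\le\tfrac12\omega(x,x')+O(\operatorname{inj}(x)^{-a}).$$
Iterate this, bound the error terms by (F2), and apply Markov's inequality. ∎

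We combine the lemma with the following case of Cauchy–Schwarz, valid for any finite measure $\nu$:
$$\mu^n*\nu(B_\rho(y))^2\le\iint\mu^n\{g:\operatorname{dist}(gx,gx')\le2\rho\}\,d\nu(x)\,d\nu(x').\tag{3.1}$$

### 3.2. Escape from stabilizers

**Lemma 3.2.** *Let $\mu'$ be a probability measure on $\mathrm{SL}(V)$ whose support generates a group as in* (F4). *Then $\mu'^m\{g:g\xi=\xi'\}$ decays exponentially in $m$, uniformly over probability measures $\xi,\xi'$ on $\mathbb P(V)$.*

*Proof.* Let $\pi$ be the permutation representation on $\ell^2$ of the set of these measures, and put $T=\int\pi(g)\,d\mu'(g)$. The quantity to bound is at most $\|T^m\|$.

Suppose $T$ has spectral radius $1$. Then there are unit vectors $\psi_i$ and a scalar $\zeta$ of modulus $1$ with $T\psi_i-\zeta\psi_i\to0$. Hence $\int\|\pi(g)\psi_i-\zeta\psi_i\|^2d\mu'(g)\to0$. The probability measures $\xi_i=\sum_\xi|\psi_i(\xi)|^2\xi$ satisfy $\|g\xi_i-\xi_i\|\le2\|\pi(g)\psi_i-\zeta\psi_i\|$. A weak limit point is thus fixed by the support of $\mu'$, contrary to (F4). ∎

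### 3.3. Atoms

**Lemma 3.3.** *If $\Gamma x$ is infinite, then $f_n(x):=\sup_y\mu^n*\delta_x\{y\}$ tends to $0$.*

*Proof.* The sequence is nonincreasing. Suppose that it stays above $2\epsilon>0$. By Lemma 3.2, choose $m$ with $\mu^m\{g:\operatorname{Ad}(g)v=w\}<\epsilon^2/4$ for all nonzero $v,w\in\mathfrak g$.

We claim that $\mathcal A=\{f_m>\epsilon\}$ is locally finite. Otherwise there is a convergent sequence of distinct points $z_i$, with sets $E_i=\{g:gz_i=y_i\}$ of $\mu^m$-measure above $\epsilon$. By Cauchy–Schwarz, $\mu^m(E_i\cap E_j)\ge\epsilon^2/2$ for some arbitrarily large $i\ne j$. Write $z_j=\exp(v)z_i$ with $v$ small, and fix in advance a compact set of $\mu^m$-measure above $1-\epsilon^2/4$. For $g$ in this set and in $E_i\cap E_j$, we have $y_j=\exp(\operatorname{Ad}(g)v)y_i$. For large $i,j$ this determines $\operatorname{Ad}(g)v$, contradicting the choice of $m$.

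Now $2\epsilon\le f_{n+m}(x)\le\epsilon+\mu^n*\delta_x(\mathcal A)$. By (F2), some finite subset of $\mathcal A$ has mass at least $\epsilon/2$ at all times. The functions $y\mapsto\mu^n*\delta_x\{y\}$ form an orbit of a contraction of $\ell^2(\Gamma x)$. By the mean ergodic theorem, their averages converge to a nonzero $\psi\ge0$ with $\psi(y)=\int\psi(g^{-1}y)\,d\mu(g)$. The set where $\psi$ is maximal is finite and $\Gamma$-invariant, so $\Gamma x$ is finite. ∎

### 3.4. Effective positive dimension

**Proposition 3.4.** *In the setting of Theorem 1.3, there are $\kappa,A_0,\rho_0>0$ such that $\mu^n*\delta_x(B_\rho(y))\le\rho^\kappa$ for all $x,y\in X$, all $\rho\le\rho_0$ and all*
$$n\ge A_0\Big(|\log\rho|+\operatorname{dist}(x,o)+\log^+\frac1{\operatorname{dist}(x,W_{1/\rho})}\Big).$$

*Proof.* Put $T=\rho^{-\kappa}$, and suppose that the ball has mass above $1/T$. Exponents written $O(1)$ are independent of $\kappa$. We take $\kappa$ small, then $\rho_0$ small. It suffices to find $y'$ with
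$$\operatorname{dist}(y,y')\le\rho^{1/2},\qquad\#\Gamma y'\le T^{O(1)}.\tag{3.2}$$
Indeed, $\Gamma y'$ is then contained in $W_{1/\rho}$. Applying Lemma 3.1 to each pair $(x,x')$ with $x'\in\Gamma y'$ gives $1/T\ll T^{O(1)}\rho^{a/2}$, which is false.

By (F2), the ball contains a point of injectivity radius at least $T^{-O(1)}$. So $y=h\Lambda$ with $\|h\|\le T^{O(1)}$. The map $X\to\operatorname{Ad}G/\operatorname{Ad}\Lambda$ is a finite covering, so in proving (3.2) we may assume $G=\operatorname{Ad}G$.

*Step 1: the arithmetic data.* By the standard description of arithmetic lattices [MR03], there are a number field $F\subset\mathbb K$ and a $\mathbb K$-basis of $\mathfrak g$ with the following properties.

- The Killing form $q$ is defined over $F$, and $G$ is the identity component of $\mathrm{SO}(q)(\mathbb K)$.
- $\Lambda\subset\mathrm{SL}_3(F)$, and $\Lambda$ is bounded at every Archimedean place of $F$ except the given one.
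- $\Lambda$ has finite index in the stabilizer in $G$ of a full $\mathbb Z$-lattice $\mathcal M\subset F^3$.

Burnside's theorem and the nondegeneracy of the trace form give:

$(*)$ If $\Gamma_1\subset\mathrm{SL}_3(F')$ is absolutely irreducible and $\operatorname{tr}(g\gamma)\in F'$ for all $\gamma\in\Gamma_1$, then $g$ has entries in the field $F'$.

For $g\in\Gamma$ and $\gamma\in\Lambda$, the eigenvalues of $g\gamma$ are algebraic by hypothesis. By $(*)$, $\Gamma\subset\mathrm{SL}_3(L)$ for a number field $L$ with $F\subset L\subset\mathbb K$. Consider the following finitely many representations of $\Gamma$:

- **(a)** the space $\mathbb C^3$;
- **(b)** the space $L_v^3$, for each finite place $v$ at which $\Gamma$ is unbounded;
- **(c)** the space $M_3(\mathbb C)$ with $g\cdot Z=\varphi(g)Zg^{-1}$, for each embedding $\varphi:L\to\mathbb C$ that fixes $F$ and moves the trace of some element of $\Gamma$.

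Each is unbounded and strongly irreducible. For (a) and (b), irreducibility follows from Zariski density. For (c), Goursat's lemma shows that the pairs $(\varphi(g),g)$ are Zariski dense in $\mathrm{SO}(q)^2$. The alternative is the graph of an automorphism, which would be inner and would preserve traces.

By Lemma 3.2, we may choose $m\le n$ with $m\ll\log T$ such that the probabilities in that lemma are below $1/T$ in all these representations. Since $\mu^n*\delta_x=\mu^m*(\mu^{n-m}*\delta_x)$, there is $z\in X$ for which
$$E=\{g\in\operatorname{supp}\mu^m:gz\in B_\rho(y)\}$$
has $\mu^m(E)>1/T$. Fix $g_0\in E$, and let $\Gamma_0$ be the group generated by $U=Eg_0^{-1}$. Then:

$(**)$ $\Gamma_0$ fixes no probability measure on the projective space of any of these representations.

Indeed, if it fixed $\xi$, every $g\in E$ would send $g_0^{-1}\xi$ to $\xi$. In particular $\Gamma_0$ is irreducible on $\mathbb C^3$, since the $q$-orthogonal of an invariant plane is an invariant line.

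*Step 2: closing.* For $u\in U$ we have $\operatorname{dist}(uy,y)\le T^{O(1)}\rho$. So there is $\gamma_u\in\Lambda$ with
$$\|uh-h\gamma_u\|\le T^{O(1)}\rho,\qquad\|\gamma_u\|\le T^{O(1)}.$$
The linear system $uZ=Z\gamma_u$ $(u\in U)$ has nine unknowns, and its coefficients lie in $L$ and have Weil height at most $T^{O(1)}$. By Liouville's inequality, its nonzero minors have modulus at least $T^{-O(1)}$. Cramer's rule, applied to a maximal independent set of equations, gives an exact solution $h_1\in M_3(\mathbb K)$ with $\|h_1-h\|\le T^{O(1)}\rho$. In particular $h_1$ is invertible.

By Schur's lemma the solutions form a line. So $h_1$ is proportional to a matrix $h_2\in\mathrm{GL}_3(L)$ with entries of height at most $T^{O(1)}$. The group $\Gamma_0$ preserves both $q$ and $q\circ h_1^{-1}$, so these forms are proportional. Dividing $h_1$ by the cube root of $\det h_1$ closest to $1$ therefore gives $h'\in G$ with $\operatorname{dist}(h',h)\le\rho^{1/2}$. Put $y'=h'\Lambda$, and note that $\Gamma_0\subset h_2\Lambda h_2^{-1}$.

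*Step 3: the orbit of $y'$.* This inclusion shows that $\Gamma_0$ is bounded at every finite place. It also shows that $\Gamma_0$ fixes the vector $\varphi(h_2)h_2^{-1}$ in any representation of type (c). By $(**)$, there is no representation of type (b) or (c). Thus the entries of $\Gamma$ have a common denominator, and its traces lie in $F$.

The group $\Gamma'=h'^{-1}\Gamma h'=h_2^{-1}\Gamma h_2$ contains the absolutely irreducible subgroup $h_2^{-1}\Gamma_0h_2$ of $\Lambda$. By $(*)$, it lies in $\mathrm{SL}_3(F)$. Its entries have a common denominator at most $T^{O(1)}$. Hence there is an integer $D\le T^{O(1)}$ with
$$D\mathcal M\subset\gamma\mathcal M\subset D^{-1}\mathcal M\qquad(\gamma\in\Gamma').$$
There are at most $D^{O(1)}$ such intermediate subgroups, since each has boundedly many generators modulo $D\mathcal M$. So $\#\Gamma y'=\#(\Gamma'\Lambda/\Lambda)\le T^{O(1)}$, which proves (3.2). ∎

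## 4. From small dimension to equidistribution

This section proves Theorem 1.2. Put $X_N=\{\operatorname{inj}\ge2^{-N/2}\}$. The key statement is that a walk of positive dimension is exponentially unlikely to end in a small set.

**Proposition 4.1.** *Given an integer $L\ge3$ and $\beta>0$, there are an integer $C\ge1$ and $\eta>0$ such that the following holds for large $N$, with $M=CN$.*

*Let $x_n=g_nx_{n-1}$ $(1\le n\le2M)$ be the $\mu$-walk, with any law for $x_0$. Let $S\subset X$ be a Borel set whose $2^{-N}$-neighbourhood has Haar measure at most $2^{-\beta N}$. Let $\mathcal E$ be an event on which every $x_n$ lies in $X_N$ and $x_{2M}\in S$. If*
$$\mathbf P\big(\mathcal E\cap\{x_n\in B_{2^{1-LN}}(y)\}\big)\le2^{-(2d+3)N}\quad\text{for all }n,y,\tag{4.1}$$
*then $\mathbf P(\mathcal E)<2^{-\eta N}$.*

### 4.1. Nets and charts

For each integer $t\ge3N/4$, choose a maximal $2^{-t}$-separated subset of $X_N$. It has $O(2^{dt})$ points. Let $x\mapsto[x]_t$ be a Borel map sending $x\in X_N$ to a nearest one, and write
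$$x=\exp(2^{-t}y_t(x))[x]_t,\qquad|y_t(x)|\ll1.$$
For $j\ge0$, the data $[x]_{t+j}$ and $([x]_t,[y_t(x)]_j)$ determine each other up to $O(1)$ choices.

Suppose that $[x]_t=[x']_t$ and $x'=\exp(v)x$ with $|v|\ll2^{-3N/4}$. The Baker–Campbell–Hausdorff formula then gives
$$2^{-t}(y_t(x')-y_t(x))=v+O(2^{-2t}).\tag{4.2}$$

For a random point $x$ of $X_N$, put $h(x,t)=H([x]_t)$. Then
$$h(x,t+j)-h(x,t)=H([y_t(x)]_j\mid[x]_t)+O(1)\le dj+O(1).\tag{4.3}$$

### 4.2. Entropy production

An *$s$-block* is a pair of random variables $(x,g)$ with $x,gx\in X_N$ almost surely. Its *defect* $D$ is the relative entropy of its law with respect to $\operatorname{law}(x)\otimes\mu^s$. Put $r=\lfloor\lambda s\rfloor$ and
$$\chi(t,z)=H([\ell_zy_t(x)]_r\mid[x]_t)-\tfrac13\big(h(x,t+r)-h(x,t)\big).$$
The *production* of the block at scale $t$ is
$$\Pi(t)=I(g;[gx]_t)+\int\chi(t,z)_+\,d\sigma_s(z).$$

**Lemma 4.2.** *Let $N$ be large in terms of $s$, and let $\operatorname{avg}$ denote the average over an interval of at least $N$ integers $t\ge N$. Every $s$-block satisfies*
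$$\operatorname{avg}h(gx,t)\ge\operatorname{avg}h(x,t)+\operatorname{avg}\Pi(t)-o(s)-O_s(D),$$
*where the function $o(s)$ depends only on $X$ and $\mu$.*

*Proof. Step 1: a fixed element.* Suppose first that $g$ is deterministic. Put $z=z(g)$, $\omega=|\tau(g)-r|$ and
$$Z=[gx]_t,\qquad U=\big([x]_{t-r},[\pi_zy_{t-r}(x)]_r\big),\qquad V=[\ell_zy_t(x)]_r.$$
We claim that
$$H(Z)\ge H(U)+H(V\mid[x]_t)-O(1+\omega).\tag{4.4}$$
If $\tau(g)>t/4$, this is trivial, since the entropies are $O(t)=O(\omega)$. Otherwise, by (1.1), two points with the same value of $Z$ satisfy $x'=\exp(v)x$ with
$$|v|\ll2^{-t+\tau(g)},\qquad|\pi_zv|\ll2^{-t},\qquad|\ell_zv|\ll2^{-t-\tau(g)}.$$
By (4.2), $Z$ determines $U$, and $(Z,[x]_t)$ determines $V$, up to $2^{O(1+\omega)}$ choices. Moreover $[x]_t$ determines $U$ up to $O(1)$ choices. So, with errors $O(1+\omega)$ at each step,
$$H(Z)\ge H(U)+H(Z|U)\ge H(U)+H(Z\mid[x]_t)\ge H(U)+H(V\mid[x]_t).$$

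*Step 2: a random element.* We have $h(gx,t)=I(g;Z)+H(Z|g)$. Apply (4.4) conditionally on $g$, and compare each term with its value under the product law.

- We have $H([x]_{t-r}|g)\ge h(x,t-r)-D$.
- The other two conditional entropies concern variables with $2^{O(s)}$ values. By Pinsker's inequality and (E3), they change by $O(1+s\sqrt D)=O(1+s^2D)$.
- For $\epsilon>0$, we have $\mathbf E\,\omega\le\epsilon^{-1}\big(D+\lg\int2^{\epsilon\omega}d\mu^s\big)$. Taking $\epsilon$ small in terms of $s$ and using (F1) gives $\mathbf E\,\omega\le o(s)+O_s(D)$.

Put $\chi'(t,z)=H([\pi_zy_{t-r}(x)]_r\mid[x]_{t-r})-\frac23(h(x,t)-h(x,t-r))$. We obtain
$$h(gx,t)\ge\tfrac13\sum_{i=-1}^1h(x,t+ir)+I(g;Z)+\int(\chi+\chi')\,d\sigma_s-o(s)-O_s(D).\tag{4.5}$$

*Step 3: three directions.* Let $z_1,z_2,z_3$ be $\rho$-separated. The forms $\ell_{z_i}$ are a system of coordinates, so subadditivity and (4.3) give $\sum_i\chi(t,z_i)\ge-O_\rho(1)$. In coordinates with axes $\ker\pi_{z_i}$, Han's inequality gives $\sum_i\chi'(t,z_i)\ge-O_\rho(1)$.

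Hence each of $\chi,\chi'$ is at least $-O_\rho(1)$ outside two balls of radius $\rho$. Each is at least $-O(s)$ everywhere. Since $\sigma_s$ converges to an atomless measure, their negative parts have integral $o(s)$. We may therefore replace $\chi+\chi'$ by $\chi_+$ in (4.5).

Finally, average over $t$. By (4.3), the second difference $h(x,t+r)-2h(x,t)+h(x,t-r)$ telescopes to an average of size $O(s^2/N)$. ∎

### 4.3. Porosity

The next lemma concerns the part of the measure that is much denser than Haar measure. If a block reveals little about $g$, this part cannot have full dimension in a window of scales.

**Lemma 4.3.** *Fix $A>0$. Let $R$ be even, put $s=\lceil R/4\lambda\rceil$, and let $t\ge N$ with $N$ large in terms of $R$. For every $s$-block, the event*
$$\iota([x]_{t+R})-\iota([x]_t)\ge dR-A,\qquad\iota([x]_t)\le dt-R\tag{4.6}$$
*has probability at most*
$$\sqrt D+O\big(I(g;[gx]_{t+R/2})/R\big)+o(1).$$
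*Here $o(1)$ depends only on $X,\mu,A,R$, and tends to $0$ as $R\to\infty$.*

*Proof.* Put $u=t+R/2$, and let $\mathcal S\subset X_N$ be the set defined by (4.6). Write $\nu$ for the law of $x$, and write $\nu(p)$ for the mass of the cell of a net point $p$. Let $\nu'$ be the law of $[gx]_u$. For deterministic $g$ and a net point $q$ of level $u$, put
$$\nu_g(q)=\nu\{x:[gx]_u=q\},\qquad\nu_g^{\mathcal S}(q)=\nu\{x\in\mathcal S:[gx]_u=q\}.$$
Define
$$F=2^{dt}\sum_p\nu(p)\,1_{B_{C_0 2^{-t}}(p)},\qquad F'=2^{du}\sum_q\nu'(q)\,1_{B_{2^{-u}}(q)}.$$
Here $C_0$ is a large constant, and $p$ runs over the net points of level $t$ with $\nu(p)\ge2^{R-dt}$. Both functions have integral $O(1)$. As $F\ge2^R$ wherever it is nonzero, $m_X(\sqrt F)\ll2^{-R/2}$. By (F3), there is $\gamma=\gamma(X,\mu)>0$ with
$$\langle\sqrt F,P^s\sqrt{F'}\rangle\ll2^{-R/2}+e^{-cs}\ll2^{-\gamma R}.\tag{4.7}$$

Suppose that $\tau(g)\le R/2$, and let $x'\in B_{2^{-u}}(q)$. Every $x\in\mathcal S$ with $[gx]_u=q$ lies within $O(2^{-t})$ of $g^{-1}x'$. By (4.6),
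$$\nu([x]_{t+R})\le2^{A-dR}\nu([x]_t)\le2^{A-d(t+R)}F(g^{-1}x').$$
These points $x$ give $O(2^{d(t+R-u)})$ values of $[x]_{t+R}$. Indeed, the balls of radius $2^{-t-R-1}$ about these values are disjoint, and $g$ maps them into $B_{O(2^{-u})}(q)$ while preserving volume. Hence
$$\nu_g^{\mathcal S}(q)\ll2^{A-du}F(g^{-1}x').$$
Integrating over the disjoint balls $B_{2^{-u-1}}(q)$ gives
$$\sum_q\sqrt{\nu_g^{\mathcal S}(q)\,\nu'(q)}\ll2^{A/2}\int\sqrt{F(g^{-1}x')F'(x')}\,dm_X(x').\tag{4.8}$$

Consider the set of pairs $(x,g)$ such that
$$x\in\mathcal S,\qquad gx\in X_N,\qquad\tau(g)\le R/2,\qquad\nu_g([gx]_u)\le2^{\gamma R}\nu'([gx]_u).$$
The last condition gives $\nu_g^{\mathcal S}(q)\le2^{\gamma R/2}(\nu_g^{\mathcal S}(q)\nu'(q))^{1/2}$ for $q=[gx]_u$. By (4.7) and (4.8), this set has $\nu\otimes\mu^s$-measure $O(2^{(A-\gamma R)/2})$. Also $\mu^s\{\tau>R/2\}=o(1)$ by (F1). Passing from $\nu\otimes\mu^s$ to the law of the block costs at most $\sqrt D$.

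It remains to bound the probability that the last condition fails. Let $p_g$ be the conditional law of $[gx]_u$ given $g$. Applying (E1) to $\nu_g/p_g$ and to $p_g/\nu'$ gives
$$\mathbf E\Big(\lg\frac{\nu_g}{\nu'}([gx]_u)\Big)_+\le I(g;[gx]_u)+2.$$
Markov's inequality completes the proof. ∎

### 4.4. From small dimension to high dimension

*Proof of Proposition 4.1.* By (F1), there are open sets $O_0,\dots,O_4$ of positive $\sigma$-measure such that $\mathcal Z=\prod\overline{O_i}$ consists of generic quintuples. Put $\alpha=1/L$, and take $A$ from Proposition 2.1. The remaining parameters are chosen in the order
$$A',\ \ R,\ \ \theta,\ \ s_1,\ \ C,\ \ s_2,\ \ \eta,\ \ N,$$
each large (for $\theta$ and $\eta$, small) in terms of $L$, $\beta$ and the preceding ones.

Suppose that $\mathbf P(\mathcal E)\ge2^{-\eta N}$.

*Step 1: conditioning.* Let $\mathcal E'\subset\mathcal E$ have probability at least $2^{-2\eta N}$. Under $\mathbf P(\cdot|\mathcal E')$, let $D_i$ be the expected relative entropy, with respect to $\mu$, of the law of $g_i$ given $x_0,g_1,\dots,g_{i-1}$. By the chain rule, $\sum_iD_i\le2\eta N$. By convexity and data processing, the $s$-block $(x_n,g_{n+s}\cdots g_{n+1})$ has defect
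$$D(n,s)\le D_{n+1}+\dots+D_{n+s}.\tag{4.9}$$

Until Step 4 we work under $\mathbf P(\cdot|\mathcal E)$. Let $n$ be uniform in $[0,M)$ and $t$ uniform in $[2N,LN)$, independently of each other and of the walk. Write $\Pi_{n,s}$ for the production of the block above.

Sum Lemma 4.2 over $n$. The entropies telescope, and each is $O(LN)$. By (4.9), $\operatorname{avg}_nD(n,s)\le2s\eta$. So for each fixed $s$,
$$\operatorname{avg}_{n,t}\Pi_{n,s}(t)\le o(s)+O(Ls/C)+O_s(\eta).\tag{4.10}$$
The same bound holds with $t+R/2$ in place of $t$.

*Step 2: a window of full dimension.* Take $s=s_1$ and $r=\lfloor\lambda s_1\rfloor$. Put $W=(n,t,[x_n]_t)$ and $Y=y_t(x_n)$.

By (4.1), $h(x_n,LN)\ge(2d+2)N$, whereas $h(x_n,2N)\le2dN+O(1)$. Telescoping (4.3) in $t$ gives $H([Y]_r|W)\ge\alpha r$.

We have $\sigma_{s_1}(O_i)\gg1$. So (4.10) provides points $z_i\in O_i$ at which the average of $\chi$ over $(n,t)$ is at most $\theta r/2$. By (4.3),
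$$H([\ell_{z_i}Y]_r|W)\le\tfrac13H([Y]_r|W)+\theta r.$$
Proposition 2.1 now applies and yields $j\in[R,r]$. By (E2), its information function differs from $\iota([x_n]_{t+j})-\iota([x_n]_{t+j-R})$ by $O(1)$ in $L^1$. Shifting $t$ by $j-R$ changes its law by $O(r/N)$ in total variation. Therefore
$$\iota([x_n]_{t+R})-\iota([x_n]_t)\ge dR-A'\quad\text{with probability at least }\alpha/300.\tag{4.11}$$
Here $\iota$ is computed with $n$ and $t$ fixed, and $A'=A+O(1/\alpha)$.

*Step 3: a part of bounded density.* Apply Lemma 4.3 with $A'$, and average over $(n,t)$. Use (4.10) with $s=\lceil R/4\lambda\rceil$. The event (4.6) then has probability at most
$$o(1)+O(L/C)+O_R(\sqrt\eta)\le\alpha/600.$$
Comparing with (4.11), we find fixed $n<M$ and $t\ge2N$ such that the event
$$\mathcal A=\{\iota([x_n]_t)>dt-R\}$$
has probability at least $\alpha/600$.

*Step 4: persistence.* Now condition on $\mathcal E'=\mathcal E\cap\mathcal A$, whose $\mathbf P$-probability is at least $2^{-2\eta N}$. Each value of $[x_n]_t$ has conditional probability at most $(600/\alpha)2^{R-dt}$. By (4.3),
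$$h(x_n,u)\ge du-R-O_\alpha(1)\qquad(N\le u\le2N).$$
Cut the times from $n$ to $2M$ into blocks with lengths in $[s_2,2s_2]$. Choose $s_2$ so that the term $o(s)$ of Lemma 4.2 is at most $\beta s/8C$ for $s\ge s_2$. Apply that lemma to each block, averaging over $u\in[N,2N]$ and discarding $\Pi\ge0$. With (4.9), we get
$$\operatorname{avg}_uh(x_{2M},u)\ge\operatorname{avg}_uh(x_n,u)-\beta N/4-O_{s_2}(\eta N)\ge\operatorname{avg}_u(du)-\beta N/2.$$

On the other hand, $x_{2M}\in S\cap X_N$, so $[x_{2M}]_N$ takes $O(2^{(d-\beta)N})$ values. By (4.3), $h(x_{2M},u)\le du-\beta N+O(1)$ for all $u\ge N$. This is a contradiction. ∎

### 4.5. From high dimension to equidistribution

*Proof of Theorem 1.2.* Decreasing $\varepsilon$ weakens the statement. It therefore suffices to find $\varepsilon$ that works for all small enough $\delta$.

Put $f_0=f-m_X(f)$, so that $|f_0|\le2$. The exponential moment gives
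$$|P^lf_0(x)-P^lf_0(x')|\ll e^{O(l)}\operatorname{dist}(x,x')^a.$$
Take $l=\lfloor\gamma N\rfloor$, with $\gamma\in(0,1]$ small in terms of $X$ and $\mu$. Then $P^lf_0$ varies by $O(2^{-aN/2})$ on balls of radius $2^{-N}$. By (F3), $\|P^lf_0\|_2^2\ll2^{-2\beta N}$ for some $\beta=\beta(X,\mu)>0$.

Put $L=\lceil4(2d+4)/\min(\kappa,a)\rceil$, and take $C,\eta$ from Proposition 4.1. Set
$$N=\lfloor|\log\delta|/3LC\rfloor,\qquad M=CN,$$
so that $2M+l\le n$. Choose $\varepsilon$ small in terms of all these constants. Then $\delta^{-\varepsilon}$ is as small a power of $2^N$ as we wish.

Let $S=\{|P^lf_0|>\delta^\varepsilon/2\}$. Its $2^{-N}$-neighbourhood lies in $\{|P^lf_0|>\delta^\varepsilon/4\}$, which has measure $O(\delta^{-2\varepsilon}2^{-2\beta N})\le2^{-\beta N}$.

Start the walk with $x_0\sim\nu$. Let $\mathcal E$ be the event that
$$\operatorname{inj}(x_0)>\delta^\varepsilon,\qquad x_i\in X_N\ \text{ for }n-l-2M\le i\le n-l,\qquad x_{n-l}\in S.$$

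We check (4.1). Let $\nu'$ be the restriction of $\nu$ to $\{\operatorname{inj}>\delta^\varepsilon\}$, and put $\rho=2^{1-LN}$. Then $\rho^{1/2}\in[\delta,\delta^\varepsilon]$. In (3.1), pairs at distance below $\rho^{1/2}$ have mass at most $\rho^{\kappa/2}$, and Lemma 3.1 handles the others. So for all $i$ and $y$,
$$\mu^i*\nu'(B_\rho(y))^2\ll\rho^{\kappa/2}+\rho^a(\rho^{-a/2}+\delta^{-b\varepsilon})\ll\rho^{\min(\kappa,a)/2}.$$
By the choice of $L$, this gives (4.1). Proposition 4.1, applied between the times $n-l-2M$ and $n-l$, shows that $\mathbf P(\mathcal E)<2^{-\eta N}$.

Bounding the excursions outside $X_N$ by (F2), we obtain
$$\mathbf P\{\operatorname{inj}(x_0)>\delta^\varepsilon,\ x_{n-l}\in S\}\le2^{-\eta N}+O(M2^{-aN/2}\delta^{-b\varepsilon})\le\delta^\varepsilon/4.$$
Therefore
$$|\mu^n*\nu(f_0)|=|\mathbf E\,P^lf_0(x_{n-l})|\le\frac{\delta^\varepsilon}2+2\cdot\frac{\delta^\varepsilon}4+2\nu\{\operatorname{inj}\le\delta^\varepsilon\}.\qquad∎$$

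*Remark.* The same proof works for Hölder test functions, with $a$ chosen no larger than the Hölder exponent.

## 5. Proof of the main statements

Theorem 1.2 has just been proved. The other two follow by supplying it with positive dimension.

*Proof of Theorem 1.1.* Take $\varepsilon$ from Theorem 1.2 for $\kappa=a/3$, and let $\delta$ be small. By Lemma 3.3, all atoms of some $\nu_1=\mu^{n_1}*\delta_x$ have mass at most $\delta$. So $\nu_1\otimes\nu_1$ gives mass at most $\delta$ to the diagonal.

By (3.1), Lemma 3.1 and dominated convergence, for large $m$ the measure $\nu=\mu^m*\nu_1$ satisfies
$$\nu(B_\rho(y))^2\le2\delta+O(\rho^a)\qquad(y\in X,\ \rho\le1).$$
Thus $\nu(B_\rho(y))\le\rho^{a/3}$ for $\rho\in[\delta,\delta^\varepsilon]$. By (F2), we also have $\nu\{\operatorname{inj}\le\delta^\varepsilon\}\ll\delta^{a\varepsilon}$ for large $m$. Theorem 1.2 gives
$$\limsup_n|\mu^n*\delta_x(f)-m_X(f)|\ll\delta^{a\varepsilon}\|f\|_{\rm Lip}.$$
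Let $\delta\to0$. Bounded Lipschitz functions determine weak convergence, so the theorem follows. ∎

*Proof of Theorem 1.3.* Take $\kappa$ from Proposition 3.4 and the corresponding $\varepsilon$ from Theorem 1.2. Put $\delta=R^{-A_1}$ with $A_1$ large, and let $A$ be much larger than $A_1$. Set $m=n-\lceil|\log\delta|\rceil$ and $\nu=\mu^m*\delta_x$.

For $\rho\in[\delta,\delta^\varepsilon]$ we have $\rho\le\rho_0$ and $W_{1/\rho}\subset W_{R^A}$. The hypothesis on $n$ therefore lets us apply Proposition 3.4 at time $m$, giving $\nu(B_\rho(y))\le\rho^\kappa$ for all $y$. By (F2), $\nu\{\operatorname{inj}\le\delta^\varepsilon\}\ll\delta^{a\varepsilon}$. Theorem 1.2 now yields
$$|\mu^n*\delta_x(f)-m_X(f)|\le O(\delta^{a\varepsilon})\|f\|_{\rm Lip}\le R^{-1}\|f\|_{\rm Lip}.\qquad∎$$
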